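# Exact moduli of continuity for L-Kuramoto–Sivashinsky and time-fractional equations via Borel–Cantelli

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main results (Theorems 1.1–1.7) of Allouba and Xiao. All the exact moduli, uniform and local, in time and in space, follow from one elementary criterion, which is checked by a change of variables. The proof also identifies their constants.

## 1. Introduction

Allouba and Xiao [1] study the equations

$$\partial_tU=-\tfrac{\varepsilon}{8}(\Delta+2\vartheta)^2U+\dot W,\qquad \varepsilon>0,\ \vartheta\in\mathbb R,\tag{KS}$$

$$\partial_t^\beta U=\tfrac12\Delta U+I_t^{1-\beta}\dot W,\qquad 0<\beta\le\tfrac12,\tag{TF}$$

on $\mathbb R^d$, $d\le3$. Here $\dot W$ is space-time white noise, $\partial_t^\beta$ is the Caputo derivative, and $I_t^{1-\beta}$ is the Riemann–Liouville integral.

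**Known proofs.** In time, [1] splits the solution into a process with stationary increments and a smooth remainder. In both time and space it computes spectral densities, obtains strong local nondeterminism from [16], and applies the modulus theorems of [12]. Time zero needs a separate argument, and Chung's law is quoted from [15].

Related decompositions [5, 8] reduce the temporal problem at positive times to the corresponding theorems for fractional Brownian motion, for which see [11, Chapter 7]. Chen, Lee and Xia [2] treat a much larger family of equations at positive times by strong local nondeterminism. Liu and Wang [9] treat time zero by frequency truncation.

The simplest general method I know is that of Lee and Zhang [7]. It replaces nondeterminism by correlation bounds for pairs of increments, which must be verified for each equation. It then uses Slepian's lemma, Dudley's bound, Borell's inequality and a Karhunen–Loève zero–one law. Its constants are not identified, and may depend on the interval or base point.

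**What is new.** The contribution is the proof. An increment of length $h$ at $z$ gets almost all its variance from the noise in an annulus $h/R<|w-z|<Rh$. Disjoint annuli give independent variables, to which the second Borel–Cantelli lemma applies. The leftover terms have small variance, so the first Borel–Cantelli lemma controls them *whatever their dependence*. The uniform and local moduli differ only in the number of annuli available.

Thus the moduli need no correlation or conditional variance estimate, no auxiliary smooth process, no comparison or concentration inequality, and no zero–one law. The same argument covers time zero and the critical case $\beta=1/2$. Our criterion is less general than that of [7], but suffices for all of Theorems 1.1–1.7 in [1].

Localizing noise to gain independence is a known idea [3, 4, 7], and the counting goes back to Lévy and Khinchin. For Chung's law we give a direct proof along standard lines [6, 14], using Šidák's inequality. Apart from that inequality and textbook facts, we quote only a classical integral formula for the Mittag-Leffler function.

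## 2. The theorem

The solution is

$$U(t,x)=v(t,x)+\int_0^t\!\!\int K_{t-r}(x-y)\,W(dr,dy),\qquad v(t,\cdot)=K_t*u_0,$$

where $K_t$ is the fundamental solution. Its symbol $m(t,\xi)=\int K_t(x)e^{-i\xi\cdot x}dx$ is

$$e^{-\varepsilon t(|\xi|^2-2\vartheta)^2/8}\ \text{ for (KS)},\qquad E(t^\beta|\xi|^2/2)\ \text{ for (TF)},$$

where $E(x)=\sum_{n\ge0}(-x)^n/\Gamma(1+\beta n)$. For (TF), $K_t$ is an even probability density.

We assume $u_0\in C_b^2$ (bounded continuous derivatives up to order two), and $u_0\in C_b^3$ for (TF) with $\beta<1/2$. This is implied by [1, (1.5)].

Let $j\in\{0,1\}$ satisfy $q:=d+2j\le3$, so $j=1$ refers to the gradient in dimension one. Put $p=1/4$ for (KS) and $p=\beta/2$ for (TF), and set

$$H=\frac{1-pq}{2},\qquad \kappa(r,\xi)=(2\pi)^{-d/2}|\xi|^j\,m(r,\xi)\,1_{r>0}.$$

For $h\ge0$, let $\kappa_h$ be $\kappa$ with $\vartheta$ replaced by $\vartheta\sqrt h$. For (TF), let $\kappa_h=\kappa$. Define

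$$\mu_h(w)=\int\big(\kappa_h(w+1,\zeta)-\kappa_h(w,\zeta)\big)^2d\zeta,\qquad a^2=\int_{\mathbb R}\mu_0,\qquad a_0^2=\int_{-\infty}^0\mu_0 .$$

The spatial constants are $\omega_1=1$, $\omega_3=1/(4\pi)$, and

$$(A,b)=\begin{cases}(4/\varepsilon,\ 0)&\text{for (KS)},\\[2pt] \Big(\dfrac{4t^{1-2\beta}}{(1-2\beta)\Gamma(1-\beta)^2},\ 0\Big)&\text{for (TF) with }\beta<\frac12,\\[6pt] (16/\pi,\ 1)&\text{for (TF) with }\beta=\frac12.\end{cases}$$

We treat uniform and local moduli together. Let $D=\mathbb R^N$, or $D=[0,\infty)$ with $N=1$. Let $J\subset D$ be either a *box* (a compact rectangle with nonempty interior) or a *point*.

- For a box, put $\Pi_J=J\times J$ and $\nu(h)=h^{-N}$.
- For a point, put $\Pi_J=J\times D$ and $\nu(h)=\log(1/h)$.

For a continuous function $G$ on $D$, define

$$\mathcal M_\sigma(G,J)=\lim_{\delta\downarrow0}\ \sup_{\substack{(z,y)\in \Pi_J\\0<|y-z|<\delta}}\frac{|G(y)-G(z)|}{\sigma(|y-z|)\sqrt{2\log\nu(|y-z|)}}.$$

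Our denominators are continuous and increasing near zero. So the value is unchanged if we evaluate the denominator at $\delta$ and take $\limsup_{\delta\downarrow0}$, which is the form of the local moduli in [1].

Bifractional Brownian motion with indices $(\alpha/2,\rho)$, where $0<\alpha<2$ and $0<\rho\le1$, is the centered Gaussian process with covariance $2^{-\rho}[(t^\alpha+s^\alpha)^\rho-|t-s|^{\alpha\rho}]$.

**Theorem.** *The path statements below hold almost surely, for each box or point $J$.*

**(a)** *$U$ has a continuous version. If $d=1$, then $\partial_xU$ exists and is continuous.*

**(b) Time.** *We have $0<a_0<a<\infty$. For each $x$,*

$$\mathcal M_\sigma(\partial_x^jU(\cdot,x),J)=1,\qquad \sigma(h)=\begin{cases}a\,h^H,&J\ne\{0\},\\ a_0h^H,&J=\{0\}.\end{cases}$$

*For (TF) with $\beta<H$ and $0\in J$, replace $U$ here by $U-v$.*

**(c) Space.** *Fix $t>0$. If $(d,j)=(1,1)$ or $(3,0)$, then*

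$$\mathcal M_\sigma(\partial_x^jU(t,\cdot),J)=1,\qquad\sigma(h)^2=\omega_dA\,h\log^b(1/h).$$

*If $d=2$, then $\mathcal M_\sigma(U(t,\cdot),J)\le1$ for $\sigma(h)^2=Ch^2\log^{b+1}(1/h)$, with a constant $C$ independent of $J$.*

*In (d) and (e), let $j=0$ and $G=(U-v)(\cdot,x)$.*

**(d)** *For (KS) with $\vartheta=0$, $G/a_0$ is a bifractional Brownian motion with indices $(\frac12,1-\frac d4)$. Moreover,*

$$\Lambda:=\liminf_{r\downarrow0}\Big(\frac{\log\log(1/r)}{r}\Big)^{H}\max_{[0,r]}|G|$$

*is a constant in $(0,\infty)$ that does not depend on $x$.*

**(e)** *For (TF), $G$ is centered, Gaussian and $H$-self-similar. For $0<s\le t$ its covariance is*

$$\int\sum_{n\ge0}\frac{(-|\xi|^2)^n}{2^n}\sum_{l=0}^n\frac{t^{\beta l}s^{\beta(n-l)+1}\,{}_2F_1(1,-\beta l;2+\beta(n-l);s/t)}{(\beta(n-l)+1)\Gamma(1+\beta l)\Gamma(1+\beta(n-l))}\,\frac{d\xi}{(2\pi)^d}.$$

*No multiple of $G$ has the law of a bifractional Brownian motion, or of the corresponding (KS) process.*

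Part (b) gives Theorems 1.1(i), 1.3, 1.4(i) and 1.7 of [1]. Parts (a) and (c) give Theorems 1.2, 1.5 and 1.6, which also assert only upper bounds when $d=2$. Parts (d) and (e) give Theorems 1.1(ii) and 1.4(ii). The Hölder assertions of [1] follow from the uniform moduli.

In the normalization of [1], both temporal constants equal $\sqrt2\,a$ at positive times. Their equality is conjectured there for (KS). Sharp local constants for time-fractional equations also appear in [2, 9].

**Corrections to the printed statements.** The arXiv text of [1] needs four corrections, which are incorporated above.

1. The temporal local moduli need $\limsup$ in place of $\lim$. By Lemma 1 below, the quotient printed there tends to zero along $\delta_n=e^{-e^n}$.
2. The local constant at $t=0$ is strictly smaller than at $t>0$.
3. The initial datum cannot always be discarded. The laws in (d) and (e) concern the centered process. The exception in (b) is also necessary: $u_0=\cos x_1$ gives $v=E(t^\beta/2)\cos x_1$. Its increment at zero has order $t^\beta$, so the modulus of $\partial_x^jU$ is infinite if $\beta<H$ and $\partial_x^ju_0(x)\neq0$.
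4. The factor $2^{(d-4)/8}$ in the constant $c_d=a_0$ should be $2^{(4-d)/8}$; see (7).

## 3. The criterion

Write $\|\cdot\|$ for $L^2$ norms and $Z$ for a standard normal variable. Positive constants $c,C$ may change from line to line.

Let $\xi_n$ be centered Gaussian variables. Since $\log\mathbb P(|Z|>x)\sim-x^2/2$, the two Borel–Cantelli lemmas give, almost surely,

$$|\xi_n|\le(1+o(1))\,\|\xi_n\|\sqrt{2\log n},\tag{1}$$

$$\limsup_n\frac{|\xi_n|}{\sqrt{2\log n}}\ge\liminf_n\|\xi_n\|\quad\text{if the $\xi_n$ are independent.}\tag{2}$$

Dyadic chaining makes (1) uniform.

**Lemma 1.** *Let $Y_n$ be continuous centered Gaussian processes on $[0,1]^N$ with $\|Y_n(u)-Y_n(u')\|\le C|u-u'|^\alpha$ for some $\alpha>0$. Then almost surely, uniformly in $u,u'$,*

$$|Y_n(u)-Y_n(u')|\le\big(\|Y_n(u)-Y_n(u')\|+o(1)\big)\sqrt{2\log n}.$$

*Proof.* Call two points of $2^{-l}\mathbb Z^N\cap[0,1]^N$ neighbours if their sup-distance is at most $2^{-l}$. There are $O(2^{Nl})$ such pairs. For a suitable $C'$, each satisfies

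$$\mathbb P\big(|Y_n(u)-Y_n(u')|>C'2^{-\alpha l}\sqrt{Nl+\log n}\big)\le2n^{-2}e^{-2Nl}.$$

This is summable over the pairs, $l$ and $n$. So almost surely none of these events occurs for large $n$.

Approximate arbitrary $u,u'$ by their successive dyadic truncations. For large $n$ and $|u-u'|\le2^{-l_0}$, this gives

$$|Y_n(u)-Y_n(u')|\le2C'\sum_{l\ge l_0}2^{-\alpha l}\sqrt{Nl+\log n}.$$

Hence the functions

$$(u,u')\mapsto\frac{|Y_n(u)-Y_n(u')|}{\sqrt{2\log n}}-\|Y_n(u)-Y_n(u')\|$$

are almost surely equicontinuous. By (1), their upper limit is at most zero at every rational point. By compactness, the same holds for their suprema. ∎

Now let $G(z)=\int k_z\,dW$ for $z\in D$, where $W$ is white noise on $\mathbb R^N\times\mathbb R^{N'}$ and $N'\ge0$. Let $\sigma(h)=c\,h^\alpha\log^\gamma(1/h)$ with $\alpha>0$ and $\gamma\ge0$.

Assume that $\|G(y)-G(z)\|\le C\sigma(|y-z|)$ whenever $|y-z|$ is small. Take the continuous version of $G$ given by Kolmogorov's criterion. Let $e_1$ be the first unit vector, and put

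$$S_R(z,h)=\{w:\ h/R<|w-z|<Rh\}\times\mathbb R^{N'}.$$

If $J$ is a point, let $J'=J$. If $J$ is a box, let $J'$ be any fixed box inside it. We use a variance condition and a localization condition.

**(V)** $\|G(y)-G(z)\|\le(1+o(1))\sigma(|y-z|)$ as $|y-z|\to0$, uniformly for $(z,y)\in\Pi_J$.

**(L)** For each $\eta\in(0,1)$ there is $R>1$ such that, for all small $h$ and all $z\in J'$,

$$\|(k_{z+he_1}-k_z)1_{S_R(z,h)}\|^2\ge(1-\eta)\sigma(h)^2.$$

**Proposition 2.** *Under (V), $\mathcal M_\sigma(G,J)\le1$ almost surely. Under (V) and (L), equality holds.*

*Proof. Upper bound.* For each large $l$, take the cubes $z'+[0,2^{1-l}]^N\subset D$ with $z'\in2^{-l}\mathbb Z^N$ that meet $J$. There are $O(2^{Nl})$ of them if $J$ is a box, and $O(1)$ if it is a point. List them level by level. In both cases, if the $n$th cube has level $l$, then $n\le C\nu(2^{-l})$.

For that cube put $Y_n(u)=G(z'+2^{1-l}u)/\sigma(2^{-l})$. Lemma 1 applies with exponent $\alpha/2$, because $\sigma(\lambda h)\le C\lambda^{\alpha/2}\sigma(h)$ for bounded $\lambda$ and small $h$.

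Every pair $(z,y)\in\Pi_J$ with $2^{-l-1}<|y-z|\le2^{-l}$ lies in one of the cubes of level $l$. So, uniformly over such pairs,

$$|G(y)-G(z)|\le\big(\|G(y)-G(z)\|+o(\sigma(2^{-l}))\big)\sqrt{2\log(C\nu(2^{-l}))}.$$

Since $\sigma(2^{-l})\asymp\sigma(|y-z|)$ and $\nu(2^{-l})\le\nu(|y-z|)$, condition (V) gives the bound.

*Lower bound.* Fix $\eta$ and take $R$ from (L). We choose $z_n\in J'$ and $h_n\to0$ so that the sets $S_R(z_n,h_n)$ are disjoint and $\log n\sim\log\nu(h_n)$.

- If $J=\{z\}$, take $z_n=z$ and $h_n=R^{-2n}$.
- If $J$ is a box, place disjoint cubes of sides $c/l^2$, $l\ge1$, in $J'$. The $l$th cube contains $\lfloor c2^l/(2Rl^2)\rfloor^N=2^{Nl+o(l)}$ disjoint open balls of radius $R2^{-l}$. List their centers $z_n$ level by level, with $h_n=2^{-l}$.

In both cases $(z_n,z_n+h_ne_1)\in\Pi_J$. Write

$$\frac{G(z_n+h_ne_1)-G(z_n)}{\sigma(h_n)}=\xi_n+\xi_n',$$

where $\xi_n$ is the contribution of the noise in $S_R(z_n,h_n)$. The $\xi_n$ are independent, and $\liminf\|\xi_n\|^2\ge1-\eta$. By (V) and the orthogonality of $\xi_n$ and $\xi_n'$, we have $\limsup\|\xi_n'\|^2\le\eta$.

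Apply (2) to $\xi_n$ and (1) to $\xi_n'$. This gives $\mathcal M_\sigma(G,J)\ge\sqrt{1-\eta}-\sqrt\eta$. Let $\eta\downarrow0$ along a sequence. ∎

## 4. The moduli: proof of (a)–(c)

We use the classical representation (see [10])

$$E(t^\beta)=\frac{\sin\pi\beta}{\pi}\int_0^\infty\frac{e^{-rt}\,r^{\beta-1}\,dr}{1+2r^\beta\cos\pi\beta+r^{2\beta}}.$$

With $x=t^\beta$ and $u=(rt)^\beta$, it becomes

$$xE(x)=\frac{\sin\pi\beta}{\pi\beta}\int_0^\infty\frac{e^{-u^{1/\beta}}\,du}{1+2(u/x)\cos\pi\beta+(u/x)^2}.$$

Since $\cos\pi\beta\ge0$, these two formulas show that

$$E\text{ is positive and decreasing},\qquad xE(x)\uparrow1/\Gamma(1-\beta)\quad(x\uparrow\infty).\tag{3}$$

In particular, $E(x)\asymp1/(1+x)$ on $[0,\infty)$.

We first treat the fields

$$X_j(t,x)=\int_0^t\!\!\int\partial_x^jK_{t-r}(x-y)\,W(dr,dy),$$

with the derivative taken in $L^2$. They are well defined by (6) below. By Plancherel,

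$$\mathbb E\,X_j(t,x)X_j(s,y)=\int_0^\infty\!\!\int e^{i\xi\cdot(x-y)}\kappa(t-r,\xi)\kappa(s-r,\xi)\,d\xi\,dr.\tag{4}$$

The law of $\mathcal M_\sigma$ depends only on the covariance, so we may use any white-noise representation of it.

### 4.1. Time

By (4), $X_j(\cdot,x)$ is represented by $k_t(r,\xi)=\kappa(t-r,\xi)1_{r>0}$, with $N=1$ and $N'=d$. Substitute $r=t-hw$ and $\xi=h^{-p}\zeta$. For every Borel set $B\subset\mathbb R$, this gives

$$\big\|(k_{t+h}-k_t)\,1_{(t-r)/h\in B}\big\|^2=h^{2H}\int_{B\cap(-\infty,\,t/h)}\mu_h(w)\,dw.\tag{5}$$

We claim that these integrals are finite and that, as $h\to0$,

$$\int_{\mathbb R}\mu_h\to a^2<\infty,\qquad\int_{-\infty}^0\mu_h\to a_0^2.\tag{6}$$

For (KS), put $\lambda_h=\varepsilon(|\zeta|^2-2\vartheta\sqrt h)^2/8$ and $\psi(\lambda)=\int_0^1e^{-r\lambda}dr$. Integrating first in $w$, the two integrals in (6) equal

$$(2\pi)^{-d}\int|\zeta|^{2j}\psi(\lambda_h)\,d\zeta\qquad\text{and}\qquad(2\pi)^{-d}\int|\zeta|^{2j}\psi(2\lambda_h)\,d\zeta.$$

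For bounded $h$, both integrands are at most $C|\zeta|^{2j}\min(1,|\zeta|^{-4})$. This is integrable because $q\le3$, so dominated convergence proves (6). At $h=0$, scaling gives

$$a^2=\frac{(2\pi)^{-d}}{2H}\int|\zeta|^{2j}e^{-\varepsilon|\zeta|^4/8}d\zeta,\qquad a_0^2=2^{-q/4}a^2.\tag{7}$$

For (TF), $\mu_h=\mu_0$, so only finiteness is needed. By (3) and $q\le3$, we have $\|\kappa(w,\cdot)\|^2=Cw^{2H-1}$ for $w>0$, with $C<\infty$. Thus $a_0<\infty$. The two monotonicity statements in (3) give

$$\Big(\frac{w}{w+1}\Big)^\beta\kappa(w,\zeta)\le\kappa(w+1,\zeta)\le\kappa(w,\zeta),\qquad w>0.$$

Hence $\mu_0(w)\le Cw^{2H-1}(1+w)^{-2}$ for $w>0$, and $a<\infty$.

For both equations $\mu_0>0$ on $(-1,\infty)$, so $0<a_0<a$.

Now take $B=\mathbb R$ in (5). By (6), $\|k_{t+h}-k_t\|\le(a+o(1))h^H$ uniformly in $t\ge0$, and $\|k_h-k_0\|\sim a_0h^H$. This gives (V) and the standing assumption of Proposition 2.

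For (L), take $B=\{1/R<|w|<R\}$. If $J\ne\{0\}$, choose $J'\subset(0,\infty)$, so that $t/h>R$ on $J'$ for small $h$. By Fatou's lemma,

$$\liminf_{h\to0}\int_B\mu_h\ge\int_B\mu_0,$$

and the right side tends to $a^2$ as $R\to\infty$. If $J=\{0\}$, the same argument applies to $B\cap(-\infty,0)$ and gives $a_0^2$. Proposition 2 now proves (b) for $X_j$.

### 4.2. Space

Fix $t>0$. By (4), $X_j(t,\cdot)$ is stationary and isotropic, with spectral density

$$f(\xi)=(2\pi)^{-d}|\xi|^{2j}F(\xi),\qquad F(\xi)=\int_0^tm(r,\xi)^2dr\le t.$$

We claim that

$$F(\xi)\sim A|\xi|^{-4}\log^b|\xi|\qquad(|\xi|\to\infty).\tag{8}$$

For (KS), integrate the exponential. For (TF) with $\beta<1/2$, (3) and monotone convergence give

$$|\xi|^4F(\xi)\to\frac{4}{\Gamma(1-\beta)^2}\int_0^tr^{-2\beta}dr=A.$$

For $\beta=1/2$, we have $|\xi|^4F(\xi)=\int_0^{t|\xi|^4}E(\sqrt u/2)^2du$. The integrand is asymptotic to $4/(\pi u)$, which proves (8).

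In all cases it follows that $F(\xi)\le C|\xi|^{-4}\log^b(2+|\xi|)$ for every $\xi\ne0$.

Suppose $q=3$. Let $\phi$ be the real function whose unitary Fourier transform is $\sqrt f$. Then $X_j(t,\cdot)$ is represented by $k_x=\phi(\cdot-x)$, with $N=d$ and $N'=0$. With $\sigma$ as in (c), the rescaled increment kernel is

$$g_h(w)=h^{d/2}\,\frac{\phi(hw-he_1)-\phi(hw)}{\sigma(h)}.$$

By (8), its Fourier transform converges pointwise for $\zeta\neq0$:

$$\hat g_h(\zeta)=(e^{-i\zeta_1}-1)\frac{\sqrt{h^{-d}f(\zeta/h)}}{\sigma(h)}\ \longrightarrow\ \hat g(\zeta):=\frac{e^{-i\zeta_1}-1}{\sqrt{(2\pi)^d\omega_d|\zeta|^{d+1}}}.$$

For $h\le1/2$ we also have $|\hat g_h|^2\le C|\hat g|^2\log^b(2+|\zeta|)$, which is integrable. By dominated convergence and Plancherel, $g_h\to g$ in $L^2$. Moreover $\|g\|=1$, because

$$\int_{\mathbb R}\frac{|e^{-iu}-1|^2}{u^2}\,du=2\pi,\qquad\int_{\mathbb R^2}\frac{dy}{(u^2+|y|^2)^2}=\frac{\pi}{u^2}.$$

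Condition (V) follows from $\|g_h\|\to1$, stationarity and isotropy. Condition (L) follows from

$$\frac{\|(k_{x+he_1}-k_x)1_{S_R(x,h)}\|}{\sigma(h)}=\|g_h1_{1/R<|w|<R}\|\longrightarrow\|g\,1_{1/R<|w|<R}\|,$$

since the limit tends to $1$ as $R\to\infty$.

If $d=2$, put $h=|x-y|\le1/2$ and split the spectral integral at $|\xi|=1$ and $|\xi|=1/h$:

$$\|X_0(t,x)-X_0(t,y)\|^2\le\int\min(4,h^2|\xi|^2)f(\xi)\,d\xi\le Ch^2\log^{b+1}(1/h).$$

This is (V). Proposition 2 now proves (c) for $X_j$.

### 4.3. The gradient and the initial datum

The temporal $L^2$ bounds are uniform in $x$. The spatial ones are uniform for $t\le T$, since $f$ increases with $t$. By Kolmogorov's criterion, $X_j$ has a jointly continuous version.

For $d=1$, the identity

$$X_0(t,y)-X_0(t,x)=\int_x^yX_1(t,z)\,dz$$

holds almost surely, because the kernels satisfy it in $L^2$. By continuity it holds for all $t,x,y$ at once. Hence $\partial_x^jU=X_j+\partial_x^jv$.

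It remains to see that $\partial_x^jv$ does not affect the moduli. In space it is Lipschitz, since $K_t\in L^1$ and $u_0\in C_b^2$. In time, Hölder continuity of order $H$ suffices.

For (KS), $K_t(x)=t^{-d/4}\Phi_t(t^{-1/4}x)$, where $\Phi_t$ has symbol $e^{-\lambda_t}$. These functions are bounded in the Schwartz space for $t\le T$. So $K_t$ is an approximate identity, and its derivatives of order $n$ have $L^1$ norm $O(t^{-n/4})$. Therefore

$$\partial_t\partial_x^jv=-\tfrac\varepsilon8\big[\partial_x^j(\Delta+2\vartheta)K_t\big]*(\Delta+2\vartheta)u_0=O(t^{-(2+j)/4}).$$

Integrating in $t$ gives Hölder continuity of order $(2-j)/4>H$ on $[0,T]$.

For (TF), $\partial_x^jv(t,x)=\chi(t^{\beta/2})$, where

$$\chi(\tau)=\int\partial_x^ju_0(x-\tau y)K_1(y)\,dy.$$

The density $K_1$ has all moments, because its symbol is smooth. Thus $\chi$ is Lipschitz. So $\partial_x^jv(\cdot,x)$ is locally Lipschitz on $(0,\infty)$ and $\beta/2$-Hölder on $[0,\infty)$. This settles the case $0\notin J$. It also settles the case $\beta=1/2$, $j=1$, where $H=1/8$.

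In all other cases $\partial_x^ju_0\in C_b^2$. Then $\chi$ is even and $\chi''$ is bounded, so $|\chi'(\tau)|\le C\tau$ for $\tau\ge0$. The time increments of $\partial_x^jv$ are therefore at most $C|t^\beta-s^\beta|\le C|t-s|^\beta$, which suffices when $\beta\ge H$.

These bounds are uniform in $x$, so $\partial_x^jv$ is also jointly continuous. This completes (a)–(c). ∎

## 5. The laws: proof of (d) and (e)

Let $j=0$ and $\varphi(t,s)=\int\kappa(t,\xi)\kappa(s,\xi)\,d\xi$. By (4),

$$\mathcal C(t,s):=\mathbb E\,G(t)G(s)=\int_0^s\varphi(t-r,s-r)\,dr,\qquad s\le t.\tag{9}$$

In both (d) and (e), $\varphi$ is homogeneous of degree $2H-1$, so $G$ is $H$-self-similar.

### 5.1. Covariances

In (d), $\varphi(t,s)=c(t+s)^{-d/4}$. So $\mathcal C(t,s)$ is proportional to $(t+s)^{1-d/4}-(t-s)^{1-d/4}$. Since $\mathcal C(1,1)=a_0^2$, this identifies the law.

In (e), fix $\xi$, multiply the two series for $E$, and integrate in $r$ term by term. The series converge uniformly in $r$. The stated formula then follows from Euler's integral

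$$\int_0^s(t-r)^\gamma(s-r)^{\gamma'}dr=\frac{t^\gamma s^{\gamma'+1}}{\gamma'+1}\,{}_2F_1(1,-\gamma;\gamma'+2;s/t).$$

Suppose that the (TF) process $G$ were a multiple of a bifractional Brownian motion. By (9), the derivative of $\mathcal C(1+u,s+u)$ at $u=0$ is $\varphi(1,s)$. Differentiating the bifractional covariance in the same way gives, for $0<s<1$,

$$\Psi(s):=\int E(|\xi|^2)E(s^\beta|\xi|^2)\,d\xi=c\,(1+s^\alpha)^{\rho-1}(1+s^{\alpha-1}).\tag{10}$$

We compare the two sides as $s\downarrow0$, using (3).

- **$d=1$.** Here $\Psi(0+)<\infty$. The range $1\le|\xi|\le2$ shows that $\Psi(0+)-\Psi(s)\ge c's^\beta$. But (10) forces $\alpha\ge1$, and then gives $\Psi(s)\ge(1-s)\Psi(0+)$. This is impossible, since $\beta<1$.
- **$d=2$.** Here $\Psi(s)\asymp\log(1/s)$, whereas the right side of (10) is comparable to a power of $s$.
- **$d=3$.** Here $s^{\beta/2}\Psi(s)=\int s^{-\beta}E(s^{-\beta}|\zeta|^2)E(|\zeta|^2)\,d\zeta$ increases to a finite positive limit. So (10) forces $\alpha=1-\beta/2$, and the limit is $c$. But then (10) gives $s^{\beta/2}\Psi(s)\ge c(1+s^{\beta/2})/(1+s^\alpha)>c$, a contradiction.

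In each case $\varphi(1,\cdot)$ also fails to be Lipschitz near zero. For (KS), with any $\vartheta$, the function $\varphi(1,s)=(2\pi)^{-d}\int m(1+s,\xi)\,d\xi$ is smooth there. This proves (e).

### 5.2. Chung's law

Consider (KS) with $\vartheta=0$, and put $M(r)=\max_{[0,r]}|G|$. By (5), $\|G(t)-G(s)\|\le a|t-s|^H$ for all $s,t$. We first show that, for some constants $c_0,c_1>0$,

$$e^{-c_1/\eta}\le\mathbb P\big(M(r)\le(\eta r)^H\big)\le e^{-c_0/\eta},\qquad0<\eta\le1.\tag{11}$$

By self-similarity we may take $r=1$.

Given the noise up to time $(i-1)/n$, the variable $G(i/n)$ is Gaussian with variance $a_0^2n^{-2H}$. Its probability of lying in a symmetric interval is largest when its mean is zero. Successive conditioning gives

$$\mathbb P(M(1)\le n^{-H})\le\mathbb P(a_0|Z|\le1)^n.$$

Taking $n=\lfloor1/\eta\rfloor$ proves the upper bound.

For the lower bound we use Šidák's inequality [13]: a countable, centered, jointly Gaussian family satisfies

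$$\mathbb P(|\xi_i|\le x_i\text{ for all }i)\ge\prod_i\mathbb P(|\xi_i|\le x_i).$$

Fix $n\ge0$. Suppose that, at every level $l\ge0$, the $2^l$ dyadic increments of $G$ on $[0,1]$ have absolute value at most $2^{-nH-|l-n|H/2}$. Summing over the levels gives $M(1)\le C2^{-nH}$. Hence, with $i=l-n$,

$$-\log\mathbb P(M(1)\le C2^{-nH})\le2^n\sum_{i\in\mathbb Z}2^i\,\big|\log\mathbb P\big(a|Z|\le2^{iH-|i|H/2}\big)\big|.$$

The series converges: its terms are $O(|i|2^i)$ as $i\to-\infty$, and decay faster than exponentially as $i\to+\infty$. Taking the least $n$ with $C2^{-nH}\le\eta^H$ proves (11).

*$\Lambda$ is constant.* It is a tail variable of the independent noises on the time intervals $(2^{-n-1},2^{-n}]$, so Kolmogorov's zero–one law applies. The constant does not depend on $x$, because the law of $G$ does not.

*$\Lambda$ is positive.* Apply (11) with $r=e^{-n}$ and $\eta=c_0/(2\log n)$. For large $n$ the probability is at most $n^{-2}$. Borel–Cantelli and the monotonicity of $M$ give $\Lambda\ge(c_0/(2e))^H$.

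*$\Lambda$ is finite.* Let $r_n=e^{-n^2}$. On $[0,r_n]$ write $G=G_n+G_n'$, where $G_n$ uses the noise after time $r_{n+1}$ and $G_n'$ uses the noise before it. The $G_n$ are independent, and $G_n$ is a copy of $G$ delayed by $r_{n+1}$. By (11), for large $n$ the event

$$\max_{[0,r_n]}|G_n|\le(c_1r_n/\log n)^H$$

has probability at least $1/n$. So it occurs infinitely often.

For the remainder, orthogonality gives $\|G_n'(t)-G_n'(s)\|\le a|t-s|^H$. Since $2H<1$, we also have

$$\|G_n'(t)\|^2=a_0^2\big(t^{2H}-(t-r_{n+1})_+^{2H}\big)\le a_0^2r_{n+1}^{2H}.$$

Taking a geometric mean gives $\|G_n'(t)-G_n'(s)\|\le C(r_{n+1}|t-s|)^{H/2}$. Apply Lemma 1 to $Y_n(u)=G_n'(r_nu)/(r_nr_{n+1})^{H/2}$, which vanishes at $u=0$. Almost surely,

$$\max_{[0,r_n]}|G_n'|=O\big(r_n^He^{-nH}\sqrt{\log n}\big)=o\big((r_n/\log n)^H\big).$$

Since $\log\log(1/r_n)=2\log n$, we obtain $\Lambda\le(2c_1)^H$. This proves (d) and completes the proof of the theorem. ∎
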